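\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bl}{\square}

\title{Seas of squares without self-simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Westrick proved that for every $\Pi^0_1$ set $S\subseteq\Nat$, the
two-dimensional shift made of squares of 1s with side lengths in $S$, on a
background of 0s, is sofic. We give a short, self-contained proof which uses
no self-simulating tileset and no simulation theorem. A fixed background
lists all the permitted sizes, and each square looks up its own size in the
list.
\end{abstract}

\maketitle

A two-dimensional sofic shift can hide Turing computations behind a simple
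picture, as has been known since \cite{wang, berger, robinson}. Those
computations learn about the picture only through local rules. So when a shift
is defined by a computational condition on its geometry, most of the work of
proving it sofic lies in bringing the geometry to the computation. The seas of
squares of \cite{westrick} are a basic example. (Terminology is collected in
Section \ref{sec:prelim}.)

\begin{defn}
A \emph{component} of a configuration in $\{0,1\}^{\Z^2}$ is a maximal set of
1s connected by horizontal and vertical steps. For $S\subseteq\Nat$, the
\emph{$S$-square shift} $X_S$ is the closure of the set of configurations in
which every component is a finite square with side length in $S$.
\end{defn}

Squares may therefore touch at their corners. When $S$ is infinite, taking the
closure also brings in quarter-planes, half-planes and the whole plane, which
we call \emph{infinite squares}. Our purpose is to give an elementary proof of
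the main theorem of \cite{westrick}.

\begin{thm}[Westrick]\label{thm:main}
If $S\subseteq\Nat$ is $\Pi^0_1$, then $X_S$ is sofic.
\end{thm}

Both of the earlier proofs that we know of rest on the fixed-point tilings of
Durand, Romashchenko and Shen \cite{drs}. In \cite{westrick}, each macrotile
of a self-simulating tileset records all the sizes that occur in its region.
These records are long. Passing them to the next scale takes a multiscale
routing scheme, and checking them in time takes a multitape machine and a
runtime-preserving recursion theorem. The method was extended to shifts of low
density by Destombes \cite{destombes}. More recently, Callard, Guillon, Paviet
Salomon and Vanier \cite{cgpv} turned it into a general soficity criterion,
whose proof fills most of their paper and from which they derive Theorem
\ref{thm:main}.

In the proof below, nothing collects the sizes that occur in a region. We lay
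down a \emph{catalogue} of all the permitted sizes, the same for every sea, and
each square sends a \emph{query} to a nearby copy of its own entry. There is
room for this. Ignoring factors polynomial in $j$, the $j$-digit numbers can
be listed on columns $2^j$ apart, so that each entry recurs every $20^j$ cells.
A square of side about $10^j$ then competes with about $2^j$ others, and it is
crossed by about $5^j$ rows reserved for queries of its scale. A greedy choice
of rows suffices. The catalogue is kept honest by one rule: every entry must
reappear at the next scale with one more blank appended. Each copy runs a
Turing machine for as long as its own length allows, so a forbidden size is
eventually detected. No estimate on the running time of any algorithm is
needed.

Several ingredients are borrowed, although we prove everything we use. The
nested grids of Section \ref{sec:grids} are a variant of Robinson's
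\cite{robinson}, described through $2$-adic ranks as by Levin \cite{levin} and
by Durand, Levin and Shen \cite{dls}. The latter paper also runs computations
on sparse subgrids of increasing rank. Storing data on constant lines, to be
checked at ever larger scales, is the idea behind \cite{hm, drs, as}, and our
catalogue is a very special instance of it. Periodic horizontal and vertical
stripes of sizes, and the use of area to limit the number of large squares,
both appear in \cite{westrick}.

We reprove only Theorem \ref{thm:main}, and not the further results of
\cite{westrick} on distinct squares and on entropy. In Section \ref{sec:grids}
we build the grids. In Section \ref{sec:sft} we define an SFT and show that it
produces no forbidden square. In Section \ref{sec:lift} we show that it
produces every permitted sea.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}

Points of $\Z^2$ are called \emph{cells}, and a \emph{configuration} assigns to
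each cell a symbol from a finite alphabet. A \emph{shift of finite type (SFT)}
is the set of configurations that avoid finitely many given finite patterns.
We specify these patterns by \emph{local rules}, and call the factors of a
product alphabet \emph{tracks}. A shift is \emph{sofic} if it is the image of
an SFT under a map applied symbol by symbol. By compactness, any such image is
closed.

A \emph{numeral} is a nonempty string of digits, written with the least
significant digit first. It is decimal unless we say otherwise. A set
$S\subseteq\Nat$ is $\Pi^0_1$ if its complement is computably enumerable. Given
such an $S$, fix a Turing machine $M$, with a single one-way infinite tape and
blank symbol $\bl$, which halts on a numeral if and only if the number it
denotes is not in $S$.

\subsection{Automata, counters and machines}\label{sec:tools}

We use three standard kinds of local rule.

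First, a finite automaton can be run along a row, column or diagonal by writing
its states on a track. This lets us forbid a regular set of words on a line, or
impose a regular condition on a segment whose ends are marked.

Second, a rectangle with marked sides can hold a \emph{counter}. Some or all of
its rows carry digits, so that each column, read upward, is a numeral. An
automaton reading two adjacent columns checks that the number on the right is
one more than the number on the left. Overflow is not allowed.

Third, such a rectangle can hold a space-time diagram of $M$. If its height is
$h$, its successive columns show the first $h$ tape cells at times
$0,1,2,\dots$, along with the head and its state. Should the head leave through
the top, it disappears for good and the tape no longer changes.

\section{Nested grids}\label{sec:grids}

We need infinitely many disjoint grids whose crossings can be recognized
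locally. A \emph{line} is a row or a column.

\begin{lemma}\label{lem:levels}
There is an SFT $G$, in which each cell $(x,y)$ displays an entry
$d(x,y)\in\{-2,-1,0,1,2\}$, such that in every configuration the lines can be
given \emph{levels} in $\{1,2,\dots,\infty\}$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each finite $j$, the set $C_j$ of columns of level $j$ is a coset of
$2^j\Z$, and so is the set $R_j$ of rows of level $j$. At most one column and
one row have level $\infty$.
\item Unless both levels are infinite, $d(x,y)$ is the level of column $x$ minus
the level of row $y$, truncated to $[-2,2]$.
\end{enumerate}
Moreover, $G$ has a configuration with no entry $\pm1$ on a line of level
$\infty$.
\end{lemma}

\begin{proof}
Label the columns alternately odd and even, and likewise the rows. Let every
line also carry a bit, constant along it. Use automata to impose two rules on
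each row.
\begin{enumerate}[label=(R\arabic*)]
\item An odd row has no negative entry. In an even row, there is a nonnegative
entry between any two entries $-1$.
\item The nonnegative entries, from left to right, follow the cycle $0,1,0,2$.
The next one after a $0$ is $1$ if that $0$ lies in a column with bit $0$, and is
$2$ otherwise.
\end{enumerate}
Impose the same rules on each column, with rows and columns exchanged and $-d$
in place of $d$.

For the last assertion, use the actual parities, give the row and the column
numbered $2^{j-1}(2k+1)$ level $j$ and bit $k\bmod 2$, and give those numbered
$0$ level $\infty$ and bit $0$. Define $d$ by (ii), with $d(0,0)=0$. The rules
are then satisfied.

Now take any configuration of $G$, and let $C_1$ and $R_1$ be its odd columns
and rows. Suppose that disjoint cosets $C_1,\dots,C_j$ and disjoint cosets
$R_1,\dots,R_j$ have been defined, and that (ii) holds along every line of level
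less than $j$. Here the lines not yet assigned count as having level greater
than $j$. The columns of level at least $j$ form a coset $C_{\ge j}$ of
$2^{j-1}\Z$, and $C_j$ consists of every second one of them.

Fix a row $y\in R_j$. We claim that its nonnegative entries are exactly those
in the columns $C_{\ge j}$. For $j=1$ this is (R1). For $j>1$, we already know
that the row has entry $-1$ on $C_{j-1}$ and $-2$ on the columns of lower level.
Between two consecutive columns of $C_{j-1}$ there is exactly one column of
$C_{\ge j}$, and (R1) makes its entry nonnegative. This proves the claim.

In particular $d\ge0$ on $C_j\times R_j$. By symmetry $d\le 0$ there, so $d=0$.
By (R2), the entries of row $y$ on $C_{\ge j}\setminus C_j$ are alternately $1$
and $2$. Which columns receive $1$ is decided by the bits of the columns in
$C_j$, so it does not depend on the choice of $y\in R_j$. Let $C_{j+1}$ be the
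set of these columns, a coset of $2^{j+1}\Z$, and define $R_{j+1}$ symmetrically.
Now (ii) holds along the lines of level $j$, and the induction continues.

The lines that are never assigned get level $\infty$. Two parallel such lines
are congruent modulo every power of $2$, so they coincide.
\end{proof}

Call a cell with $d=1$ a \emph{node}. Apart from a possible node where two lines
of level $\infty$ cross, which will play no role, the nodes form the grids
$$\Gamma_j=C_{j+1}\times R_j\qquad(j\ge1).$$
Each grid is a copy of $\Z^2$, and no line meets two of them.

Any local rules can be imposed on all the grids at once. To see this, recode
the rules so that they involve only adjacent positions. Give every cell a
horizontal and a vertical \emph{wire}. At a node, both wires hold the symbol of
that node. At any other cell, the horizontal wire copies the one to its left and
the vertical wire copies the one below. A node then finds, on the cells next to
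it, the symbols of its left and lower neighbors in its own grid, and can check
the rules. Exchanging rows and columns, the same is true of the grids
$\Gamma'_j=C_j\times R_{j+1}$ formed by the cells with $d=-1$.

\section{An SFT cover of the $S$-square shift}\label{sec:sft}

If $S$ is finite then $X_S$ is itself an SFT, since the component of a cell can
be checked within a bounded window.\footnote{Infinite squares are sometimes
admitted even when $S$ is finite. That variant is also sofic. On top of the
SFT of Lemma \ref{lem:squares}, let each component either be checked within a
bounded window, or carry the name of a side (left, right, top or bottom) which
it is forbidden to have.} From now on $S$ is infinite. We define an SFT $B$ by
superimposing $G$, a sea of squares, and three layers of boxes.

\subsection{Forcing the components to be squares}

The first step is folklore; a different proof is given in \cite{westrick}.

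\begin{lemma}\label{lem:squares}
There is an SFT $Y$ with a track over $\{0,1\}$ on which every component is a
finite or infinite square, and on which every element of $X_{\Nat}$ occurs.
\end{lemma}

\begin{proof}
Forbid the $2\times2$ blocks with exactly three 1s. Two maximal runs of 1s in
adjacent rows which share a column must then have the same extent. So each
component is a product of two intervals, and its sides can be recognized
locally. Run an automaton along the northeast diagonals of each component, to
enforce that a diagonal joining two opposite sides starts at the lower left
corner.

Finite squares obey these rules, so by closedness all of $X_\Nat$ occurs.
Conversely, a component of finite height $h$ with more than $h$ columns has two
diagonals joining its bottom to its top, and one of them breaks the rule. The
same applies with height and width exchanged. So the two intervals are both
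infinite or have the same finite length.
\end{proof}

\subsection{Boxes}\label{sec:boxes}

We next describe rules to be imposed on the grids $\Gamma_j$. In this
subsection, rows, columns and distances are those of a single grid. Each node
has a \emph{letter} and a \emph{reading}, both from $\{0,\dots,9,\bl,\#\}$. The
readings will be supplied by another layer.

The nodes whose letter is not $\#$ are divided into rectangles with marked sides,
called \emph{boxes}. The letter is constant along each row of a box, and the
nodes directly above and below a box have letter $\#$. Boxes may abut on the left
and right. Local rules cannot exclude boxes of infinite height, but we will never
need to consider them. The \emph{word} of a box of finite height is the string of
letters in any of its columns, read upward. Observe that if consecutive nodes of
a column spell $\#u\#$, where $u$ is nonempty and contains no $\#$, then $u$ is
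the word of a box.

We require the following of a box with word $u$ and height $h$; see Figure
\ref{fig:box}.
\begin{enumerate}[label=(B\arabic*)]
\item It has at most $100^h$ columns.
\item The readings along its bottom row begin with $\#u\bl\#$. In particular,
it has at least $h+3$ columns.
\item The space-time diagram of $M$ on input $u$, drawn in the box, contains no
halting state.
\end{enumerate}
To enforce (B1), put a counter in base $100$ on all the rows of the box. This
gives the box a left side, where the diagram for (B3) is started. For (B2), use a
track which agrees with the letters in the left column, holds a filler symbol in
the rest of the top row, and is constant along southeast diagonals. On the bottom
row this track shows $u$ followed by fillers, and an automaton compares it with
the readings, at an offset of one column.

\begin{figure}[ht]
$\begin{array}{r|ccccccc|}
\multicolumn{1}{r}{} & \# & \# & \# & \# & \# & \# & \multicolumn{1}{c}{\#}\\
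\cline{2-8}
 & \bl & \bl & \bl & \bl & \bl & \bl & \bl\\
\text{letters}\quad & 4 & 4 & 4 & 4 & 4 & 4 & 4\\
 & 7 & 7 & 7 & 7 & 7 & 7 & 7\\
\cline{2-8}
\multicolumn{1}{r}{} & \# & \# & \# & \# & \# & \# & \multicolumn{1}{c}{\#}\\[1.5ex]
\multicolumn{1}{r}{\text{readings on the row of 7s}\quad}
 & \# & 7 & 4 & \bl & \bl & \# & \multicolumn{1}{c}{\cdots}
\end{array}$
\caption{A box with word $74\bl$, the numeral for forty-seven followed by one
blank.}\label{fig:box}
\end{figure}

\subsection{Connecting three layers of boxes}

Take two copies $H$ and $Q$ of these rules on the grids $\Gamma_j$, and one copy
$V$, with rows and columns exchanged, on the grids $\Gamma'_j$. The layers $H$ and
$V$ will hold the catalogue, and $Q$ the queries. At a node of $H$ or $Q$, require
the reading to be the letter on the vertical wire of $V$ at that cell. At a node
of $V$, require it to be the letter on the horizontal wire of $H$.

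Consider the readings along a row of $\Gamma_j$. They come up the columns
$C_{j+1}$ from the nearest row of level $j+2$ below, so they are exactly the
$V$-letters along a row of $\Gamma'_{j+1}$. Symmetrically, the readings along a
column of $\Gamma'_j$ are the $H$-letters along a column of $\Gamma_{j+1}$.

\begin{lemma}\label{lem:honest}
If $u$ is the word of a box in any of the three layers, then $M$ does not halt on
$u$.
\end{lemma}

\begin{proof}
By (B2) and the preceding paragraph, $u\bl$ is also the word of a box. By
induction, so is $u\bl^r$ for every $r$. That box has more than $r$ rows and more
than $r$ columns, so its diagram contains the first $r$ steps of $M$ on input
$u\bl^r$. Since $\bl$ is the blank, these are the first $r$ steps of $M$ on $u$.
By (B3), $M$ does not halt during them.
\end{proof}

\subsection{Measuring the squares}\label{sec:measure}

Each component of the sea $Y$ declares itself \emph{small} or \emph{large}, by a
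label constant on the component. A small component may not contain a horizontal
run of $10^{19}$ cells, and finitely many further forbidden patterns ensure that
its side length is in $S$. (Thus a finite initial segment of $S$ is built into
$B$.) A finite component which declares itself large must satisfy the following
rule.
\begin{enumerate}[label=(Q)]
\item In some column, consecutive nodes lying inside the square have $Q$-letters
spelling $\#w\#$, where $w$ is a numeral for the side length of the square.
\end{enumerate}

To enforce (Q), let the square designate some of its rows and run a decimal
counter on them, starting from $1$ in its left column. Its right column then holds
a numeral for its side length. A second track copies these final digits along the
designated rows. An automaton on the bottom row checks that some column of the
square is marked. An automaton on each marked column checks that the designated
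rows meet it in consecutive nodes, that the $Q$-letters there are the copied
digits, and that the next node in each direction lies in the square and has
$Q$-letter $\#$.

This completes the definition of $B$. Let $\pi$ be the projection onto its
$\{0,1\}$ track.

\begin{prop}\label{prop:sound}
$\pi(B)\subseteq X_S$.
\end{prop}

\begin{proof}
Consider a finite component of an element of $\pi(B)$. It is a square by Lemma
\ref{lem:squares}, and if it is small then its side length is in $S$. If it is
large, the column given by (Q) contains at least three nodes, so it has finite
level and its nodes belong to some $\Gamma_j$. Hence $w$ is the word of a box in
$Q$. By Lemma \ref{lem:honest}, $M$ does not halt on $w$, so again the side length
is in $S$.

Every other component is an infinite square. Since $S$ is infinite, each of these
can be shrunk to a finite square with side length in $S$ without changing a
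prescribed finite window. So the configuration lies in $X_S$.
\end{proof}

\section{Lifting a sea of squares}\label{sec:lift}

Since $\pi(B)$ is closed, Theorem \ref{thm:main} follows from Proposition
\ref{prop:sound} and the next statement.

\begin{prop}\label{prop:complete}
If every component of a configuration is a finite square with side length in $S$,
then the configuration lies in $\pi(B)$.
\end{prop}

Fix such a sea and lift it to $Y$. Declare a square small if its side length has
fewer than $20$ digits, and large otherwise. Use the configuration of $G$ from the
last assertion of Lemma \ref{lem:levels}, and let any wire that meets no node hold
a constant symbol. It remains to fill in the three layers so that every large
square satisfies (Q).

\subsection{Writing the catalogue}

For $j\ge20$, let $U_j$ be the set of words of length $j$ obtained by appending
zero or more blanks to the shortest numeral of an element of $S$. For $j<20$, let
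$U_j$ be empty. Let $t_j$ be the bi-infinite sequence that runs cyclically through
the blocks $\#u\#$ with $u\in U_j$, or the constant sequence $\#$ if $U_j$ is
empty. In layer $H$, write $t_j$ on the rows of level $j$, with one letter along
the whole of each row. In layer $V$, write $t_j$ on the columns of level $j$ in the
same way. The readings along every row of $\Gamma_j$, and along every column of
$\Gamma'_j$, now spell $t_{j+1}$.

If $u\in U_j$ then $u\bl\in U_{j+1}$. So $\#u\bl\#$ recurs in $t_{j+1}$ with period
$p_j=(j+3)|U_{j+1}|$, where
$$j+3\le p_j\le(j+3)10^{j+1}\le \tfrac12\, 100^j.$$
Also, $M$ does not halt on $u$. This gives the following.
\begin{enumerate}[label=($*$)]
\item Let $u\in U_j$. Suppose a rectangle in $\Gamma_j$ has $j$ rows and between
$j+3$ and $2p_j$ columns, and that an occurrence of $\#u\bl\#$ in the readings
starts in its first column. With word $u$, this rectangle satisfies (B1)--(B3).
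\end{enumerate}
In layer $H$, cut each strip of $j$ rows of $\Gamma_j$ carrying a word $u\in U_j$
into rectangles of width $p_j$, each starting at an occurrence of $\#u\bl\#$. By
$(*)$ these are valid boxes. Do the same in $V$, with rows and columns exchanged.

\subsection{Finding room for the queries}

The squares whose side length has exactly $j$ digits will use the grid $\Gamma_j$
of layer $Q$, so each $j\ge20$ can be treated separately. Fix $j$ and put
$m=10^{j-1}$. For each such square $K$, let its \emph{core} be its lower left
$m\times m$ subsquare. Since $m\ge2^{j+1}$, we can choose a column
$x_K\in C_{j+1}$ meeting the core.

Divide $R_j$ into \emph{bands} of $j+2$ consecutive rows of level $j$. The bands
repeat every $(j+2)2^j$ cells, so the number of bands all of whose rows meet a
given core is at least
$$a_j=\frac{m}{(j+2)2^j}-2=\frac{5^j}{10(j+2)}-2.$$
Any one of these bands can hold a query for $K$. Indeed, let $w\in U_j$ be the
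$j$-digit numeral for the side length of $K$. Take the rectangle in $\Gamma_j$ on the $j$ inner rows
of the band whose last column is $x_K$ and whose first column starts an occurrence
of $\#w\bl\#$. We can choose the occurrence so that the width is between $j+3$ and
$j+2+p_j\le 2p_j$. By $(*)$ this is a valid box with word $w$. Measured in cells,
it extends to the left of $x_K$ by less than
$$D=2^{j+1}\cdot2(j+3)10^{j+1}=400(j+3)2^j\,m.$$

Call two of our squares $K$ and $L$ \emph{rivals} if their cores meet a common row
and $|x_K-x_L|\le D$. The cores of the rivals of $K$ are disjoint $m\times m$
squares inside a rectangle of height $3m$ and width $2D+2m$. Comparing areas, the
number of rivals of $K$ is at most
$$b_j=\frac{3m(2D+2m)}{m^2}=2400(j+3)2^j+6.$$
We have $a_{20}>4\cdot10^{11}$ and $b_{20}<6\cdot10^{10}$. From there on, each
increase in $j$ multiplies $a_j$ by more than $4$ and $b_j$ by less than $3$. So
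$a_j>b_j$ for all $j\ge20$.

Enumerate the squares, and give each in turn a band through its core which has not
been given to one of its rivals. If two squares $K$ and $L$ receive the same band,
their cores meet a common row and they are not rivals. Then $|x_K-x_L|>D$, so
their boxes are disjoint. Put all these boxes in layer $Q$, and give every other
node the $Q$-letter $\#$. The outer rows of each band carry only $\#$, so the rules
of Section \ref{sec:boxes} hold.

Finally, for each large square $K$, the nodes of its band in column $x_K$ lie
inside $K$ and spell $\#w\#$. Thus $K$ satisfies (Q), with $x_K$ as its marked
column and the rows of its box as its designated rows. This proves Proposition
\ref{prop:complete}, and with it Theorem \ref{thm:main}. \qed

\end{document}
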